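# Uniqueness of the breathing chimera in two populations of coupled oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two identical populations of phase oscillators can settle into a breathing chimera, in which one population is synchronized while the coherence of the other oscillates. In the standard solvable model, the global picture of this state has rested on numerics. We prove that the model's Ott–Antonsen equations have at most one breathing chimera, up to exchange of the populations. It is hyperbolic and attracting, and it never coexists with a stable stationary chimera. Breathing requires a coupling disparity between $2-\sqrt3$ and $1/2$, and both bounds are sharp. Away from bifurcations, almost every solution of these equations ends in full synchrony or in the one stable chimera.

---

Place identical metronomes on two swings and join the swings with a spring. The metronomes on one swing can fall into step while those on the other remain out of step [1]. Nothing in the apparatus distinguishes the two groups, so the outcome is decided by how they were started.

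This raises a counting problem. Once the coupling is fixed, how many different lopsided states can two identical populations sustain?

Such chimera states were found by Kuramoto and Battogtokh [2]. Abrams, Mirollo, Strogatz and Wiley [3] used the Ott–Antonsen ansatz [4] to reduce a two-population model to a planar flow. They calculated its saddle-node and Hopf curves, discovered a limit cycle (the breathing chimera), and located its homoclinic end numerically. Later work treated states outside the ansatz [5], unequal frequencies [6], unequal phase lags [7] and small populations [8]. Breathing has also been analyzed on rings [9] and under triadic coupling [10]. Closest to our question, Martens, Panaggio and Abrams [11] mapped the basins of the original model. They observed numerically that one population always synchronizes, and noted that chaos had not been ruled out.

To our knowledge, none of this work bounds the number of limit cycles in the model of Ref. [3]. Local analysis cannot exclude a second cycle far from the fixed points, and continuation cannot exclude a disconnected branch. In this Letter we settle the count over the whole parameter range, with no small parameter.

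The model is

$$\dot\theta_i^\sigma=\omega+\sum_{\sigma'=1}^2\frac{K_{\sigma\sigma'}}{N_{\sigma'}}\sum_{j=1}^{N_{\sigma'}}\sin(\theta_j^{\sigma'}-\theta_i^\sigma-\alpha),\tag{1}$$

with $K_{11}=K_{22}=\mu=(1+A)/2$, $K_{12}=K_{21}=\nu=(1-A)/2$ and $\alpha=\pi/2-\beta$. Throughout, $0<A<1$ and $0<\beta<\pi/2$. For infinite populations with Poisson-kernel densities, the order parameters $Z_\sigma=\rho_\sigma e^{i\phi_\sigma}$ obey [3,4]

$$\dot Z_\sigma=\tfrac12(H_\sigma-\bar H_\sigma Z_\sigma^2),\qquad H_\sigma=e^{-i\alpha}(\mu Z_\sigma+\nu Z_{3-\sigma}),\tag{2}$$

in the frame rotating at frequency $\omega$. On the invariant surface $\rho_1=1$, put $z=x+iy=Z_2/Z_1$ and absorb a factor $\frac12\mu\cos\alpha$ into the time. The planar system of Ref. [3] becomes

$$\dot z=F(z)=2k(1-z^2)+(1+iT)\,s\,(z-k),\tag{3}$$

where $s=1-|z|^2$, $k=(1-A)/(1+A)$ and $T=\cot\beta$. Stationary and breathing chimeras are the fixed points and periodic orbits of (3) in the open unit disk. We prove four statements.

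(i) *For all $A$ and $\beta$, Eq. (3) has at most one periodic orbit in the disk. If it exists, it is hyperbolic and attracting.*

(ii) *A periodic orbit requires*

$$k^2(1-3k^2)T^2>1+k^2,\qquad (9k^2-1)(3+5k^2)T^2>3(5+3k^2)^2,\tag{4}$$

*and hence $2-\sqrt3<A<1/2$. When it exists, every stationary chimera is unstable. There is never more than one linearly stable stationary chimera, and there is none for $A\ge1/2$.*

(iii) *The breathing region is bounded only by Hopf points (including their Takens–Bogdanov end) and homoclinic loops. Given $\epsilon>0$, for all sufficiently small $\beta$ and all $A\le\frac12-\epsilon$, breathing occurs exactly when the first inequality in (4) holds. Thus both bounds on $A$ are sharp, and the homoclinic boundary tends to $A=1/2$ as $\beta\to0$.*

(iv) *Every solution of (2) other than $Z_1=Z_2=0$ has $\max(\rho_1,\rho_2)\to1$. Suppose the fixed points of (3) in the disk are hyperbolic and have no homoclinic loop. Then almost every solution of (2) tends to full synchrony or to the unique stable chimera, if there is one, up to rotation and exchange of the populations.*

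The proofs use two coordinate systems. Circles centered at $z=k$ will show where a cycle can lie, and circular arcs joining $z=\pm1$ will let us compare two cycles. Abbreviate

$$m=1-k^2,\qquad \gamma=1+3k^2,\qquad \delta=9k^2-1.$$

For the circles, write $z-k=\sqrt q\,e^{i\varphi}$ and set

$$E=\tfrac m2-q,\qquad \Delta=(m-q)^2-4k^2q=[(1-k)^2-q][(1+k)^2-q].$$

Since $s=m-q-2k(x-k)$, Eq. (3) gives

$$\dot q=2\Delta-4Es,\qquad q\dot\varphi=Tqs-2k(m+q)y,\qquad \dot s/s=3s+q-3-k^2+2kTy.\tag{5}$$

Define $f(q)=\gamma-m\delta/(2E)=\gamma(q_*-q)/E$, where $q_*=m(1-3k^2)/\gamma$. Differentiation yields

$$\operatorname{div}F=2(s-2kx)+\frac{\dot s}{s}=f+\frac{\dot s}{s}+\frac{\dot E}{E},\qquad \operatorname{div}\frac{F}{s|\Delta|^{1/2}}=\frac{2fE}{\Delta|\Delta|^{1/2}}.\tag{6}$$

So $f$ is the trace of the Jacobian at a fixed point. The logarithm of the Floquet multiplier of a periodic orbit $\Gamma$ is $\Lambda(\Gamma)=\oint\operatorname{div}F\,dt$.

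Let $p=2y/s$. On the nullcline $\dot q=0$ we have $\Delta=2Es$, and therefore

$$k^2p^2=\frac{q(4k^2-q)}{\Delta},\qquad [Tq+k(m+q)p]\,\dot\varphi=\frac{G(q)}{2E},\qquad \ddot q=-8kEy\dot\varphi,\tag{7}$$

where $G(q)=T^2q\Delta-(m+q)^2(4k^2-q)$.

For the arcs, write $(1+z)/(1-z)=e^{u+iv}$. Then $p=\tan v$ labels an arc and $u$ runs along it. Set

$$\xi=\tfrac12(1-k)e^{u}\cos v,\qquad \eta=\tfrac12(1+k)e^{-u}\cos v,$$

so that $\xi\eta=m/[4(1+p^2)]$. We also use

$$U_1=-2\ln|1-z|,\qquad U_2=2\ln|1+z|,\qquad U_3=-2\arg(1-z),$$

whose $u$-derivatives are $1+x$, $1-x$ and $y$. A prime denotes $d/d\tau$, where $d\tau=s\,dt$. The real and imaginary parts of $[\ln(1\mp z)]'$ give

$$\begin{aligned}
v'&=(T+p)\xi-(T-p)\eta-kT,\\
(1-k)U_1'&=2\xi[1+k-(1-k)Tp+2kp^2]-(1-k)^2,\\
(1+k)U_2'&=(1+k)^2-2\eta[1-k+(1+k)Tp-2kp^2],\\
U_3'&=2(T+p)\xi-(1+k)T+2kp.
\end{aligned}\tag{8}$$

We write $\simeq$ for equality up to a term $j(p)v'$. Such a term integrates to zero along any orbit segment whose ends have the same $p$. Expanding with (8) shows that

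$$[(1+k)T-2kp](1-k)U_1'-(1-k)^2U_3'=-2Q\xi,\tag{9a}$$

$$[(1-k)T-2kp](1+k)U_2'+(1+k)^2U_3'\simeq-2Q\eta,\tag{9b}$$

$$(T+p)(1-k)U_1'-(T-p)(1+k)U_2'-2(1+kTp)U_3'\simeq0,\tag{9c}$$

where, with $X=kp/T$,

$$\begin{aligned}Q(p)&=4k^2p^3-4kTp^2+(mT^2+\gamma)p-4kT\\&=\frac Tk\Big\{T^2X[(1-2X)^2-k^2]+\gamma X-4k^2\Big\}.\end{aligned}\tag{10}$$

The fixed points satisfy $U_1'=U_3'=0$, or equivalently $Q(p)=0$ and $U_3'=0$. Every real root of $Q$ has $0<X<(1+k)/2$, so it gives $\xi>0$ and exactly one fixed point, with $y>0$. There $\dot\varphi=0$ says that $X=q/(m+q)$, a substitution that turns $Q$ into $TmG/[k(m+q)^3]$. When there are three fixed points we call them $z_1,z_2,z_3$, in order of increasing $p$ and $q$.

Differentiating $\dot\varphi$ along the nullcline (7) gives the Jacobian determinant $(2ky/Tq)\,dG/dq$. (The case $E=0$ occurs only for $k=1/3$, and follows by continuity at nondegenerate fixed points.) Hence $z_2$ is a saddle, while $z_1$ and $z_3$ have positive determinant.

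We also need a relation among the traces. In terms of $Y=1-3X=2E/(m+q)$ we have $f=\frac43-2\delta/(3Y)$, and $Q=0$ reads

$$4Y^3-\gamma(4-Y_c^2)Y+\delta Y_c^2=0,\qquad Y_c=\sqrt{1+9/T^2}.\tag{11}$$

The roots have sum zero and product $-\delta Y_c^2/4$. So for $\delta\ne0$ and $\{i,j,l\}=\{1,2,3\}$,

$$f(q_i)+f(q_j)=\tfrac83\,(1-Y_l^2/Y_c^2).\tag{12}$$

To prove (ii), let $\Gamma$ be a periodic orbit. On the circle $E=0$ we have $\dot E=m\delta/2$. This circle is crossed in only one direction, or else is invariant and passes through the fixed point $z=1$. Either way $\Gamma$ avoids it. Any side of it on which $\delta E\le0$ is simply connected, and there $\operatorname{div}(F/sE)=f/sE$ has one sign. Dulac's criterion therefore forces $\delta E>0$ on $\Gamma$.

At the extremes of $q$ on $\Gamma$, $\Delta=2Es$ has the sign of $E$. So either $k>1/3$ and $\Gamma$ lies in the disk $\mathcal D=\{q<(1-k)^2\}$, or $k<1/3$ and $\Gamma$ lies in the crescent $q>(1-k)^2$. The interior of $\Gamma$ lies in the same region.

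By (5) and (7), at a zero of $\dot q$ the sign of $\ddot q$ is that of $-G$ if $y>0$, and that of $E$ if $y<0$. The only zero with $y=0$ is $z=k$, a nondegenerate minimum. Now $G(0)<0$, and $G((1-k)^2)$ has the sign of $1-3k$. This leaves two cases:

- If $k>1/3$, a maximum of $q$ needs $G>0$. Hence $q_1<q_2<(1-k)^2<q_3$, all maxima lie on the nullcline arc with $y>0$ and $q_1<q<q_2$, and $\Gamma$ encloses only $z_1$.
- If $k<1/3$, a minimum of $q$ needs $G<0$. Hence $q_1<(1-k)^2<q_2<q_3$, all minima lie on the nullcline arc with $y>0$ and $q_2<q<q_3$, and $\Gamma$ encloses only $z_3$.

These arcs are transversal to the flow, so $\Gamma$ meets the relevant one only once. Thus $q$ has one maximum and one minimum on $\Gamma$. We label the branches on which it rises and falls by $+$ and $-$.

Let $z_i$ be the enclosed fixed point, and let $J$ be the open interval between $q_i$ and $q_2$. Let $\Phi(q)$ be the angular length of the part of the circle $q$ that lies inside $\Gamma$. For $q\in J$ we have $G/E>0$, so $\dot\varphi>0$ at both zeros of $\dot q$. On a given circle, $\dot q$ and $\dot\varphi$ are affine in $(x,y)$, so some combination $\dot\varphi+c\dot q$ is positive on the whole circle. It follows that $(d\varphi/dq)_+>-c>(d\varphi/dq)_-$. Hence $\Phi$ is monotone on $J$, and it vanishes at $q_2$.

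Green's theorem and (6) give

$$\int f\,|E|\,|\Delta|^{-3/2}\,\Phi\,dq=0.\tag{13}$$

We fold this integral about the zero of $f$, as in Filippov's treatment of Liénard equations [12]. The identity $m\delta\Delta=E^2(16k^2-f^2)$ shows that $|E||\Delta|^{-3/2}|dq|$ is a constant times $|16k^2-f^2|^{-3/2}|df|$, which is even in $f$. On $J$, both $f$ and $\Phi$ decrease toward $q_2$. If $f(q_i)+f(q_2)\ge0$, then $J$ contributes a nonnegative amount to (13), and the range beyond $q_i$ contributes a positive amount. Therefore $f(q_i)+f(q_2)<0$.

For $k<1/3$ we have $0<Y_1<1$, so this contradicts (12), and there is no cycle. For $k>1/3$ it says that $Y_3<-Y_c$. Since $Y_3$ is the only negative root of (11), that cubic must be positive at $-Y_c$, where it equals $Y_c(1+Y_c)[4\gamma-(\gamma+4)Y_c]$. Squaring $Y_c<4\gamma/(\gamma+4)$ gives the second inequality in (4).

For the first inequality, eliminate $y$ and $s$ from (5). Up to a function of $q$ times $\dot q$,

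$$(m+q)\,\dot s/s+Tq\dot\varphi=G/(2E).$$

Multiply by $g=2/[(1+T^2)(q_2-q)(q_3-q)]$, which is positive and increasing, and integrate:

$$\oint\frac{q-q_1}{E}\,dt=\oint g\,(m+q)\,d\ln s+T\oint g\,q\,d\varphi>0.\tag{14}$$

The first term on the right is positive after integration by parts, because $s_+<\Delta/2E<s_-$. The second is positive by Green's theorem, because $\dot\varphi>0$ at the maximum of $q$ and so $\Gamma$ runs counterclockwise.

Suppose that $q_*\le q_1$. By (14), every periodic orbit has $\Lambda=\oint f\,dt<0$. If $q_*<q_1$, then $z_1$ attracts as well, and an orbit just inside $\Gamma$ has no possible backward limit set. If $q_*=q_1$, a slight decrease of $T$ preserves the hyperbolic cycle and raises $q_1$, which gives the same contradiction. Hence

$$f(q_1)>0>f(q_2).\tag{15}$$

So $G(q_*)>0$. At $q_*$ we have $X=(1-3k^2)/2$, and the braces in (10) equal $\frac12\delta[k^2(1-3k^2)T^2-1-k^2]$. This proves (4). Since $f(q_3)>\gamma$, all three stationary chimeras are unstable.

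Finally, whether or not a cycle exists, a linearly stable fixed point with $k\ne1/3$ needs $dG/dq>0$ and $f<0$, and hence $\delta E>0$. For $k>1/3$ only $z_1$ qualifies. For $k<1/3$ the only candidate is $z_3$, but $f(q_3)>f(q_2)$ and their sum is positive by (12). A sink at $k=1/3$ would persist to smaller $k$. This completes (ii).

We now turn to (i). The strategy is that of Levinson and Smith [13] and Zhang [14] for Liénard equations: compare the multipliers of nested cycles. From Zhang we take the device of adding a total derivative to the divergence so that it vanishes at one extreme of the inner cycle. Equation (3) is not in Liénard form, but we will see that its divergence factors in the arc coordinates. Our goal is the following comparison:

$$\Lambda(\Gamma)\le0\ \text{ and }\ \tilde\Gamma\text{ surrounds }\Gamma\quad\Longrightarrow\quad\Lambda(\tilde\Gamma)<\Lambda(\Gamma).\tag{16}$$

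We may assume (4), so $1/3<k<1/\sqrt3$ and

$$T^2>13,\qquad \delta T^2>23,\qquad k^2T>1.\tag{17}$$

These follow in turn from $k^2(1-3k^2)\le\frac1{12}$, from $27k^4-25k^2+6>0$, and from $23k^4-9k^2+1>0$. If $k\ge1/2$, then (4) also gives $T^2>20$. Furthermore $X_2<(1-k)/2$, and $X_3>2/3$ because $Y_3<-1$. Thus $p_2<T<p_3$.

Consider first how a cycle crosses the arcs. The disk $\mathcal D$ is the set $\xi>k/2$. By (8), $v'<0$ for $p\le-T$, and in $\mathcal D$ we have $v'>0$ for $p\ge T$. So every cycle lies in $|p|<T$. On each such arc, $v'$ increases with $u$ and has a single zero. At that zero, (9a) becomes

$$(1-k)\big\{[(1+k)T-2kp](1+x)-(1-k)y\big\}u'=-2Q\xi.$$

The braces are positive because $y=ps/2<T(1+x)$, so $v''$ has the sign of $-Q$. All maxima of $p$ therefore lie on the transversal $\{v'=0,\ p_1<p<p_2\}$. As before, $p$ has one maximum and one minimum on the cycle. Each intermediate arc is crossed twice, with $v'>0$ at the larger value of $u$.

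Next we factor the divergence. By (6), $\Lambda=\oint D\,d\tau$, where

$$D=2-\frac{4kx}{s}=2-2k(1+p^2)\Big(\frac{\xi}{1-k}-\frac{\eta}{1+k}\Big).$$

Introduce the linear polynomials

$$\begin{aligned}M(p)&=2(kT+1/T)p-(1+k)T^2-3+k,\\ N(p)&=2(kT-1/T)p-(1-k)T^2-3-k.\end{aligned}$$

Two more expansions using (8) give

$$\begin{aligned}
\eta M-\xi N&\simeq\tfrac12[(1-k)U_1'+(1+k)U_2']-kTU_3',\\
2kD&\simeq k(U_2'-U_1')+\eta M-\xi N+(1+T^2)[(1+k)\eta-(1-k)\xi].
\end{aligned}\tag{18}$$

By (17),

$$N\frac{dM}{dp}-M\frac{dN}{dp}=\frac4T\,[k^2T^2(T^2-1)-T^2-3]>0,\tag{19}$$

so $M$ and $N$ have no common zero. At the fixed point $z_i$, Eq. (18) then says that

$$(\xi,\eta)=c_i\,(M,N),\qquad D=C\,c_i\,(p_i-p_*),\qquad p_*=\frac{2kT}{k^2T^2-1},\tag{20}$$

where $c_i\ne0$ and the constant $C>0$ is independent of $i$. Since $M+N=4T^2X-2T^2-6$ is negative at $z_1$ and $z_2$, we have $c_1,c_2<0$. Hence (15) gives $p_1<p_*<p_2$.

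Let $p_a\in(-T,p_1)$ be the minimum of $p$ on $\Gamma$. Choose $c>0$ so that the cubic $Q(p)-c(p-p_*)$ vanishes at $p_a$. This cubic is positive at $p_*$ and negative at $p_2$ and $p_3$, and its roots sum to $T/k$. Its other two roots therefore satisfy

$$p_*<p_b<p_2,\qquad p_3<p_c<T(1+k)/k.$$

Set $\lambda=M(p_c)/N(p_c)$ and $w=\xi-\lambda\eta$; we check below that $N(p_c)>0$. At the three fixed points, $w$ is proportional to $c_i(p_i-p_c)$, and $p_i-p_*$ is proportional to $(p_i-p_a)(p_i-p_b)(p_i-p_c)$. By (20), there is thus a constant $K$ such that $D=K(p-p_a)(p_b-p)w$ at all three.

Agreement at these three points is enough. Let $\mathcal V$ be the six-dimensional space of expressions $P_1(p)\xi+P_2(p)\eta$, where $P_1,P_2$ are polynomials of degree at most two. Multiply the terms in $D$ and $U_j'$ that contain neither $\xi$ nor $\eta$ by $[(T+p)\xi-(T-p)\eta]/(kT)\simeq1$. This puts all four in $\mathcal V$ without changing their values at the fixed points.

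Evaluation at the fixed points maps $\mathcal V$ onto $\mathbb R^3$, so its kernel has dimension three. The three $U_j'$ lie in the kernel, and their $\xi$-coefficients are independent: the first is nonzero at $p=-T$, while the other two vanish there and have degrees one and two. So they span the kernel, and for some constants $b_j$,

$$D\simeq K(p-p_a)(p_b-p)\,w+\textstyle\sum_jb_jU_j'.\tag{21}$$

To use (21) we need the bounds

$$0<\lambda\le1,\qquad 2(1-k)\lambda\le1.\tag{22}$$

Since $X_3>2/3$, we have $N(p_3)>(k+\frac13)T^2-\frac4{3k}-3-k>0$. Thus $N>0$ on $[p_3,\infty)$, and by (19) the ratio $M/N$ increases there from the positive value $\xi/\eta$ at $z_3$. Evaluating it at $T(1+k)/k$ gives

$$0<\lambda<\frac{(1+k)T^2+k-1+2/k}{(1+3k)T^2-5-k-2/k}.$$

For $k\ge1/2$, the fraction is at most $1$ because $k^2T^2>5>k^2+2k+2$. For $k\le1/2$, it is at most $1/(2-2k)$ provided that

$$(2k^2+3k-1)T^2\ge6/k-1+5k-2k^2.$$

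The right side is at most $1+6/k$, and $T^2>23/\delta$. So it suffices that $37k^3+15k^2-22k+6\ge0$, and this cubic is positive and increasing for $k\ge1/3$. In both cases (22) follows.

Now replace $w$ by the equivalent weight

$$W=w-\frac{v'}{T+p}=\frac{kT-\kappa}{T+p},\qquad \kappa=\eta\,[\lambda(T+p)-(T-p)].$$

In $\mathcal D$ we have $\eta<m/[2k(1+p^2)]$. For $|p|<T$, Eqs. (17) and (22) then give $\kappa\le2p\eta<m/(2k)<kT/2$. Consequently

$$W>0,\qquad \frac{\partial}{\partial u}\frac{W}{v'}=\frac{2\xi\kappa-kT(\xi+\lambda\eta)}{v'^2}<0.\tag{23}$$

Evaluating (21) at $z_1$ shows that $K>0$. For every periodic orbit,

$$\Lambda=K\oint(p-p_a)(p_b-p)\,W\,d\tau.\tag{24}$$

We can now compare $\Gamma$ with a cycle $\tilde\Gamma$ around it. Since $\Lambda(\Gamma)\le0$, Eq. (24) forces $\Gamma$ to enter $p>p_b$. Split both cycles at $p_a$ and $p_b$. The range $p<p_a$ is visited only by $\tilde\Gamma$, and its contribution is negative. In the range $p_a<p<p_b$, write $d\tau=dv/v'$. On each arc, both crossings of $\tilde\Gamma$ lie farther from the zero of $v'$ than those of $\Gamma$. By (23), $\tilde\Gamma$ contributes less here too.

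It remains to treat the caps $p>p_b$. The combination (9a) $-\,\lambda\times$(9b) $-\,\frac12(1-k)\times$(9c) reads $\sum_jl_jU_j'\simeq-2Qw$, where

$$\begin{aligned}
l_1&=\tfrac12(1-k)(1+3k)(T-p),\\
l_2&=(1+k)\big\{\tfrac12(1-k)(T-p)-\lambda[(1-k)T-2kp]\big\},\\
l_3&=k(1-k)(1+Tp)-\lambda(1+k)^2.
\end{aligned}$$

Put $L(p,z)=l_1(1+x)+l_2(1-x)+l_3y$ and $h(p)=(p-p_a)(p-p_b)/(2Q)$. Since $h(p_b)=0$, integration by parts turns the cap's contribution to $\Lambda/K$ into

$$\int h\sum_jl_j\,dU_j=-\iint\partial_p\big[h(p)L(p,z)\big]\,du\,dp.\tag{25}$$

The double integral is over the part of the cycle's interior with $p>p_b$, and $\partial_p$ is taken with $z$ held fixed.

We claim that the integrand is positive. In a cap we have $0<y<1-k$ and $0<1-x<2(1-k)$. By (17) and (22),

$$L(T,z)=\lambda(1+k)(3k-1)T(1-x)+[k(1-k)(1+T^2)-\lambda(1+k)^2]\,y>0,$$

and

$$\begin{aligned}L(0,z)&=(1-k)T\big\{1+3k-[k+\lambda(1+k)](1-x)\big\}+[k(1-k)-\lambda(1+k)^2]\,y\\&>(1-k)\,[2k^2T-(1+k+2k^2)]>0.\end{aligned}$$

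The last step uses $k^2T>1$ if $k\le1/2$, and $T>4$ if $k\ge1/2$. Because $L$ is linear in $p$, it is positive for $0\le p\le T$, and

$$\partial_p\,\frac{L(p,z)}{p_2-p}=\frac{L(p_2,z)}{(p_2-p)^2}>0.$$

The remaining factor of $hL$ is

$$(p_2-p)h=\frac{(p-p_a)(p-p_b)}{8k^2(p-p_1)(p_3-p)},$$

which is positive and increasing on $(p_b,p_2)$ because $p_b>p_1$. This proves the claim. The larger cap of $\tilde\Gamma$ thus contributes strictly less than that of $\Gamma$, and (16) follows.

To deduce (i), suppose that a cycle exists. By (15) and the Poincaré–Bendixson theorem, orbits leaving $z_1$ tend to an innermost cycle $\Gamma$. It attracts from the inside, so $\Lambda(\Gamma)\le0$.

We first exclude $\Lambda(\Gamma)=0$. Let $\Pi(u)$ be the return map on the arc $p=p_b$, near the point $u_0$ where $\Gamma$ crosses with $v'>0$. If $\Lambda(\Gamma)=0$, one turn starting at $u_0+\varepsilon$, just outside $\Gamma$, fails to close by only $O(\varepsilon^2)$. So (24), taken along this turn, gives $\ln(d\Pi/du)$ up to endpoint terms of order $\varepsilon^2$.

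Both ends of the turn lie on $p=p_b$, so the three comparisons above apply to it unchanged. Its cap contains that of $\Gamma$ together with a band whose width is of order $\varepsilon$. Hence $\ln(d\Pi/du)\le-C_1\varepsilon+O(\varepsilon^2)$ with $C_1>0$, and $d^2\Pi/du^2<0$ at $u_0$. But then $\Pi(u)<u$ for $u$ slightly below $u_0$, so $\Gamma$ repels on the inside. This contradiction shows that $\Lambda(\Gamma)<0$.

By (16), all other cycles would be hyperbolic attractors too. The annulus between $\Gamma$ and such a cycle has no fixed point, so an orbit just outside $\Gamma$ would tend in backward time to a cycle with $\Lambda\ge0$. There is none, and (i) is proved.

For (iii), note that the breathing region is open, by hyperbolicity. As the parameters approach a boundary point, (4) keeps $k$ inside $(1/3,1/\sqrt3)$, and the cycles stay in $q\le q_2<(1-k)^2$. With isolated fixed points, a limit of planar cycles is a fixed point, a periodic orbit, or a union of fixed points and connecting orbits [15]. A periodic orbit would persist, by (i). If $f(q_1)=0$, we are at a Hopf point, or at the Takens–Bogdanov point where $z_1=z_2$. Otherwise $z_1$ is a hyperbolic repeller, which the cycles surround but cannot approach. Their limit then contains a homoclinic loop of $z_2$.

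Now let $T\to\infty$, with $k$ in a compact subset of $(1/3,1/\sqrt3\,]$. On compact subsets of $0<q<(1-k)^2$, Eq. (5) gives $dq/d\varphi=(2\Delta/s-4E)/T+O(T^{-2})$. Since $\int_0^{2\pi}d\varphi/s=2\pi/\sqrt\Delta$, one turn changes $q$ by

$$\frac{4\pi}{T}(\sqrt\Delta-2E)+O(T^{-2})=\frac{4\pi}{T}\,\frac{q(2-6k^2-3q)}{\sqrt\Delta+2E}+O(T^{-2}).\tag{26}$$

The zero $q=\frac23-2k^2$ lies below $(1-k)^2$ by $(3k-1)^2/3$. A turn started midway between these two values moves inward, and together with a radial segment it bounds a trapping region. For large $T$ we have $G>0$ along this turn, so the region contains only the fixed point $z_1$.

If the first inequality in (4) holds, then $G(q_*)>0$ and $z_1$ repels, so the region contains a cycle. This proves (iii). For fixed $A\in(2-\sqrt3,1/2)$, Eq. (26) also shows that the breathing chimera tends to the circle $|z-k|^2=\frac23-2k^2$ as $\beta\to0$. As a check, the threshold in the first inequality of (4) expands near $k=1/\sqrt3$ as $A=2-\sqrt3+(4\sqrt3-6)\beta^2+O(\beta^4)$, the Hopf curve of Ref. [3].

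For (iv), return to Eq. (2) and let $S=(1-\rho_1^2)(1-\rho_2^2)$. Its logarithm plays the role of the Watanabe–Strogatz potential for a single population [16]. We find

$$\dot S=-S\cos\alpha\,\big[\mu(\rho_1^2+\rho_2^2)+2\nu\operatorname{Re}(Z_1\bar Z_2)\big]\le-A\cos\alpha\;S(1-S).\tag{27}$$

So $S\to0$ exponentially unless $Z_1=Z_2=0$. In particular, a hyperbolic attractor of (3) in the open disk also attracts transversally.

Modulo rotation, the limit set of a solution lies in the two disks $\rho_1=1$ and $\rho_2=1$. On their common rim, $\psi=\phi_1-\phi_2$ obeys $\dot\psi=-2\nu\cos\alpha\sin\psi$. The transverse eigenvalues are $-\cos\alpha$ at $\psi=0$ and $-A\cos\alpha$ at $\psi=\pi$. Thus synchrony is a sink, and the antiphase state is a hyperbolic saddle whose unstable manifold leads to that sink. A limit set that contains a hyperbolic saddle and any other point also contains part of its unstable manifold. So a limit set that meets the rim is just one of these two points.

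Any other limit set lies in one open disk, say $\rho_1=1$. Then $Z_2e^{-i\phi_1}$ obeys an asymptotically autonomous planar equation with limit (3). Thieme's theorem [17] applies to bounded solutions of such equations when the limit system has finitely many fixed points near the limit set. It says that the limit set is a fixed point, or is a union of periodic orbits (possibly with centers), or contains a closed chain of orbits connecting fixed points.

Under the hypotheses of (iv), a closed chain would be a homoclinic loop of the only saddle $z_2$, which is excluded. So every solution tends to a fixed point or to the single cycle. Linearly unstable fixed points attract a set of measure zero, and (i) and (ii) leave at most one stable chimera in each disk. This proves (iv).

Some questions remain. We have bounded the homoclinic boundary and found its limit as $\beta\to0$, but we have not shown that each line of constant $\beta$ crosses it only once. Our results also concern Poisson-kernel densities only; outside that family, chimeras can be quasiperiodic [5]. And since unequal phase lags permit chaos [7], it would be interesting to know how far the lags can differ before a second breathing chimera appears.

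---

[1] E. A. Martens, S. Thutupalli, A. Fourrière, and O. Hallatschek, Proc. Natl. Acad. Sci. USA **110**, 10563 (2013).

[2] Y. Kuramoto and D. Battogtokh, Nonlinear Phenom. Complex Syst. **5**, 380 (2002).

[3] D. M. Abrams, R. Mirollo, S. H. Strogatz, and D. A. Wiley, Phys. Rev. Lett. **101**, 084103 (2008).

[4] E. Ott and T. M. Antonsen, Chaos **18**, 037113 (2008).

[5] A. Pikovsky and M. Rosenblum, Phys. Rev. Lett. **101**, 264103 (2008).

[6] C. R. Laing, Chaos **19**, 013113 (2009).

[7] E. A. Martens, C. Bick, and M. J. Panaggio, Chaos **26**, 094819 (2016); C. Bick, M. J. Panaggio, and E. A. Martens, Chaos **28**, 071102 (2018).

[8] M. J. Panaggio, D. M. Abrams, P. Ashwin, and C. R. Laing, Phys. Rev. E **93**, 012218 (2016); O. Burylko, E. A. Martens, and C. Bick, arXiv:2202.10807.

[9] O. E. Omel'chenko, arXiv:2111.14555.

[10] S. Yi, G. Y. Kim, M. J. Lee, S.-W. Son, and B. Kahng, arXiv:2607.28017.

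[11] E. A. Martens, M. J. Panaggio, and D. M. Abrams, New J. Phys. **18**, 022002 (2016).

[12] A. F. Filippov, Mat. Sb. **30(72)**, 171 (1952).

[13] N. Levinson and O. K. Smith, Duke Math. J. **9**, 382 (1942).

[14] Zhang Zhifen, Appl. Anal. **23**, 63 (1986).

[15] R. Roussarie, *Bifurcations of Planar Vector Fields and Hilbert's Sixteenth Problem* (Birkhäuser, Basel, 1998), Chap. 2.

[16] S. Watanabe and S. H. Strogatz, Physica D **74**, 197 (1994).

[17] H. R. Thieme, J. Math. Biol. **30**, 755 (1992); Rocky Mountain J. Math. **24**, 351 (1994).
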